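\documentclass{lmcs}
\usepackage{amsmath,amssymb,bm,stmaryrd}
\usepackage{hyperref}
\newcommand*\LTbbc{\Lambda T_{bbc}}
\newcommand*\Nat{{\bm{\iota}}}
\newcommand*\Lam{{\bm{\lambda}}}
\newcommand*\Addr{\mathbb{A}}
\newcommand*\prog[1]{\mathtt{#1}}
\newcommand*\sem[1]{\llbracket#1\rrbracket}
\newcommand*\pair[2]{\langle#1,#2\rangle}
\newcommand*\tv[1]{\lvert#1\rvert}
\newcommand*\fv[1]{\lVert#1\rVert}
\newcommand*\Pole{{\bot\mkern-11mu\bot}}
\newcommand*\FV{\mathrm{FV}}
\newcommand*\dom{\mathrm{dom}}
\begin{document}
\title{A direct translation of system F through bar recursion}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{polymorphism, system F, bar recursion, BBC functional, realizability}
\begin{abstract}
Blot proved that a typing derivation of system F can be translated compositionally into a simply-typed program with bar recursion that bounds the number of weak head reduction steps of the typed term. We give a short proof of this theorem, for the same target language. Our translation is a continuation-passing translation with a clock. Type instantiation stores continuations in a table, at addresses read from the clock, and bar recursion supplies the table. The proof needs no formal logic and no closure conditions on reducibility candidates, and the translated programs perform no substitution on $\lambda$-terms.
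\end{abstract}
\maketitle

\section{Introduction}
System F~\cite{Girard,Reynolds} and bar recursion~\cite{Spector} both give computational content to second-order arithmetic, the first through polymorphism and the second through a recursion principle in simple types. Blot~\cite{Blot} connected them by a translation. Its target is system $\LTbbc$, an extension of G\"odel's system $T$ with a type of $\lambda$-terms and the functional of Berardi, Bezem and Coquand (BBC)~\cite{BBC}. By induction on a typing derivation of a closed term $M$, he builds a program that evaluates to a bound on the number of weak head reduction steps of $M$. Primitive recursion then yields the weak head normal form. The point of the theorem is that the program is assembled rule by rule, without reducing $M$.

Blot expresses a normalization proof by reducibility candidates in a five-sorted logic. He then realizes double-negation elimination, countable choice, comprehension, second-order elimination and each lemma of the normalization proof, and he raises the possibility of a more direct translation. We give one here, and obtain his result as theorem~\ref{Main}.

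The simplification comes from two decisions. First, we interpret a type by a set of stacks of arguments, and obtain its terms by orthogonality. Every set of stacks is allowed, so there are no axioms of candidates to verify or to realize. Second, we reason about one reduction sequence, the one to be measured. A stack occurring in this sequence is determined by two numbers: a time and a length. Programs therefore carry two counters instead of $\lambda$-terms. The counters give the final answer, and they also solve the problem of polymorphism. A stack of variable type is represented by its two numbers, which serve as an address in a table holding its representation at the instantiated type. The only task of bar recursion is to provide this table.

Most of our tools are known. Orthogonality comes from Krivine's realizability~\cite{Krivine}, and the representation of stacks by nested pairs is the continuation semantics of Streicher and Reus~\cite{StreicherReus}. The two are related in~\cite{OlivaStreicher,Miquel}, and Dagand, Rieg and Scherer~\cite{DRS} read a proof by orthogonality as a normalization program. Taking the correct answers as realizers of falsity is Friedman's trick~\cite{Friedman}. Our coercions play the role of Blot's terms $\prog{repl}$ and resemble Leroy's boxing coercions~\cite{Leroy}. The use of Zorn's lemma in lemma~\ref{Choice} is Berger's~\cite{BergerDomains,BergerOpen}, and also appears in~\cite{Blot}. Finally, the idea of interpreting second-order elimination directly by a variant of bar recursion is the subject of Blot's later work on second-order arithmetic~\cite{BlotUpdate}. Our contribution is the clocked translation, with clock readings as addresses, and the resulting proof.

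Sections~\ref{Source} and~\ref{Target} recall the two languages. Section~\ref{Realizability} contains the translation and its whole correctness proof. We assume neither the normalization of system F nor the totality of the BBC functional. The only external ingredients are Zorn's lemma and the standard continuous semantics of PCF.

\section{System F and weak head reduction}
\label{Source}
We write $\Lambda$ for the set of untyped $\lambda$-terms up to $\alpha$-conversion. We use named variables, and de Bruijn indices would do equally well. The types of system F are given by $T,U::=X\mid T\to U\mid\forall X\,T$, also up to renaming of bound variables. The typing rules, in Curry style, are:
\begin{gather*}
\frac{(x:T)\in\Gamma}{\Gamma\vdash x:T}
\qquad
\frac{\Gamma,x:T\vdash M:U}{\Gamma\vdash\lambda x.M:T\to U}
\qquad
\frac{\Gamma\vdash M:T\to U\quad\Gamma\vdash N:T}{\Gamma\vdash M\,N:U}
\\[4pt]
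\frac{\Gamma\vdash M:T}{\Gamma\vdash M:\forall X\,T}\;{\scriptstyle X\notin\FV(\Gamma)}
\qquad
\frac{\Gamma\vdash M:\forall X\,T}{\Gamma\vdash M:T\{U/X\}}
\end{gather*}
A \emph{stack} is a finite list $\pi=\langle N_1,\ldots,N_d\rangle$ of terms, and $\Pi$ is the set of stacks. We write $\ell(\pi)$ for the length $d$, $N\cdot\pi$ for the stack with first element $N$ and tail $\pi$, and $M\,\pi$ for the term $M\,N_1\ldots N_d$. Weak head reduction is the deterministic relation:
\[
(\lambda x.M)\,N\,\pi\succ M\{N/x\}\,\pi
\]
We will use three evident facts. A term $x\,\pi$ has no reduct. If $M\succ M'$ then $M\,\pi\succ M'\,\pi$. Given a term $P$ and a number $d$, there is at most one decomposition $P=M\,\pi$ with $\ell(\pi)=d$.

\section{A simply-typed language with bar recursion}
\label{Target}
\subsection{Syntax of system \texorpdfstring{$\LTbbc$}{lambda-T-bbc}}
The language is that of~\cite{Blot}, and we call its terms \emph{programs}. It is the call-by-name simply-typed $\lambda$-calculus with pairs $\pair{a}{b}$ and projections $\prog{p}_1,\prog{p}_2$, over three inductive base types:
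\begin{itemize}
\item the type $\Nat$ of natural numbers, with constructors $\prog{z}$ and $\prog{s}$;
\item the type $\Lam$ of de Bruijn terms, with constructors $\prog{var}:\Nat\to\Lam$, $\prog{abs}:\Lam\to\Lam$ and $\prog{app}:\Lam\to\Lam\to\Lam$;
\item a type of lists of de Bruijn terms, which we will not need.
\end{itemize}
A \emph{value} is a closed program of base type made only of constructors, and reduction is written $\leadsto$. Each base type has an iterator, at every result type, which reduces its last argument to a value before unfolding. For example $\prog{it}_\Nat\,a\,f\,(\prog{s}^n\prog{z})$ computes $f^n(a)$. The usual primitive recursive operations are therefore definable, such as the predecessor $\prog{pred}$ and the equality test on $\Lam$. We fix a closed program $\prog{can}_\sigma$ of each type $\sigma$.

The type $\sigma^\dagger=\Lam\to\Nat\times\sigma$ encodes partial functions, a first component $0$ meaning ``defined''. Iterators and the equality test give three operations, which behave as follows on values $y,y'$:
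\begin{gather*}
\{\}\,y=\pair{1}{\prog{can}_\sigma}
\qquad
(q\cup\{y\mapsto v\})\,y'=\begin{cases}\pair{0}{v}&\text{if }y'=y\\q\,y'&\text{otherwise}\end{cases}
\\
(q\mid g)\,y=\begin{cases}v&\text{if }q\,y=\pair{0}{v}\\g\,y&\text{if }q\,y=\pair{n+1}{v}\end{cases}
\end{gather*}
The functions $\{\}$ and $q\cup\{y\mapsto v\}$ are strict: they start by evaluating their argument. The last constant of the language is the BBC functional, available at each type $\sigma$:
\begin{gather}
\prog{bbc}:((\sigma\to\Nat)\to\sigma)\to((\Lam\to\sigma)\to\Nat)\to\sigma^\dagger\to\Nat\notag\\
\prog{bbc}\,a\,b\,q\leadsto b\,\bigl(q\mid\lambda y.\,a\,(\lambda v.\,\prog{bbc}\,a\,b\,(q\cup\{y\mapsto v\}))\bigr)\label{BBCrule}
\end{gather}

\subsection{Continuous semantics}
We use the usual model of complete partial orders~\cite{AmadioCurien}. Base types denote flat domains: $\sem{\Nat}=\mathbb{N}_\bot$ and $\sem{\Lam}=\Addr_\bot$. Here $\Addr$ is the set of values of type $\Lam$, which we call \emph{addresses}. Product types denote cartesian products, and arrow types denote spaces of continuous functions. Constructors are strict, iterators are strict in their last argument, and $\prog{bbc}$ denotes the least solution of~\eqref{BBCrule} read as an equation. We allow elements of the model as parameters in programs, and we write a program for its denotation when no confusion can arise.

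\begin{prop}[Computational adequacy~\cite{Plotkin,AmadioCurien}]
\label{Adequacy}
If a closed program of base type without parameters denotes $v\neq\bot$, then it reduces to the value $v$.
\end{prop}
Plotkin's proof for PCF is unaffected by products and further flat types, and we recall it. Relate an element $v$ to a closed program $e$ of base type if $v=\bot$ or $e\leadsto^*v$, and extend this to a logical relation at all types. The set of elements related to $e$ contains $\bot$, is closed under directed suprema, and includes the set for $e'$ whenever $e\leadsto e'$. Hence each constant is related to its denotation, by induction on values for the iterators and on the approximants of the fixed point for $\prog{bbc}$. The same then holds for all closed programs, by induction on typing.

\section{Realizability}
\label{Realizability}
We first translate types and say what it means for an element of the model to realize a term. We then define a program for each typing rule and prove it correct. The last subsection assembles these programs.

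\subsection{Mapping types into system \texorpdfstring{$\LTbbc$}{lambda-T-bbc}}
To each type $T$ of system F we associate a simple type $T^-$ for its stacks and a simple type $T^+$ for its terms:
\[
X^-=\Lam
\qquad
(T\to U)^-=T^+\times U^-
\qquad
(\forall X\,T)^-=T^-
\qquad
T^+=T^-\to\Nat\to\Nat\to\Nat
\]
Suppose that $f:T^+$ represents a term $M$ and $k:T^-$ represents a stack $\pi$ of length $d$. The intention is that, if reduction has reached $M\,\pi$ at time $i$, then $f\,k\,d\,i$ is the time at which it stops.

\subsection{Realizability values}
Fix a term $P_0$, to be chosen in the proof of theorem~\ref{Main}, and let $P_0\succ P_1\succ\cdots$ be its maximal reduction sequence, finite or not. The set of correct answers is:
\[
\Pole=\begin{cases}\{n\}&\text{if the sequence ends with }P_n\\\emptyset&\text{if the sequence is infinite}\end{cases}
\]
In both cases $\bot\notin\Pole$. The sequence is used only in the proofs, and none of the programs defined below depends on it.

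\begin{defi}
A \emph{valuation} $\rho$ maps each type variable to a subset of $\sem{\Lam}\times\Pi$. The sets $\fv{T}_\rho\subseteq\sem{T^-}\times\Pi$ and $\tv{T}_\rho\subseteq\sem{T^+}\times\Lambda$ are defined by induction on $T$:
\begin{align*}
\fv{X}_\rho&=\rho(X)\\
\fv{T\to U}_\rho&=\{(\pair{a}{k},N\cdot\pi)\mid(a,N)\in\tv{T}_\rho\text{ and }(k,\pi)\in\fv{U}_\rho\}\\
\fv{\forall X\,T}_\rho&=\textstyle\bigcup_{K\subseteq\sem{\Lam}\times\Pi}\fv{T}_{\rho[X\mapsto K]}\\
\tv{T}_\rho&=\{(f,M)\mid f\,k\,\ell(\pi)\,i\in\Pole\text{ whenever }(k,\pi)\in\fv{T}_\rho\text{ and }P_i=M\,\pi\}
\end{align*}
\end{defi}
These sets depend only on the restriction of $\rho$ to $\FV(T)$, and the last two clauses give:
\begin{equation}
\label{Forall}
\tv{\forall X\,T}_\rho=\textstyle\bigcap_K\tv{T}_{\rho[X\mapsto K]}
\end{equation}

\subsection{Realizing abstraction and application}
The following programs push an argument, pop an argument, advance the time and return the time:
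\begin{align*}
\prog{push}&=\lambda f\,a\,k\,d.\,f\,\pair{a}{k}\,(\prog{s}\,d)&
\prog{tick}&=\lambda f\,k\,d\,i.\,f\,k\,d\,(\prog{s}\,i)\\
\prog{pop}&=\lambda g\,k\,d.\,g\,(\prog{p}_1\,k)\,(\prog{p}_2\,k)\,(\prog{pred}\,d)&
\prog{stop}&=\lambda k\,d\,i.\,i
\end{align*}
\begin{lem}
\label{Basic}
For all types $T,U$ and every valuation $\rho$:
\begin{enumerate}
\item if $(f,M)\in\tv{T\to U}_\rho$ and $(a,N)\in\tv{T}_\rho$, then $(\prog{push}\,f\,a,M\,N)\in\tv{U}_\rho$;
\item if $(g\,a,M\,N)\in\tv{U}_\rho$ for every $(a,N)\in\tv{T}_\rho$, then $(\prog{pop}\,g,M)\in\tv{T\to U}_\rho$;
\item if $M\succ M'$ and $(f,M')\in\tv{T}_\rho$, then $(\prog{tick}\,f,M)\in\tv{T}_\rho$;
\item $(\prog{stop},x)\in\tv{T}_\rho$ for every variable $x$.
\end{enumerate}
\end{lem}
\begin{proof}
The first two items follow from the definition of $\fv{T\to U}_\rho$, the identity $(M\,N)\,\pi=M\,(N\cdot\pi)$ and the equations:
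\[
\prog{push}\,f\,a\,k\,d\,i=f\,\pair{a}{k}\,(d+1)\,i
\qquad
\prog{pop}\,g\,\pair{a}{k}\,(d+1)\,i=g\,a\,k\,d\,i
\]
For the third, $P_i=M\,\pi$ implies $P_{i+1}=M'\,\pi$. For the fourth, $P_i=x\,\pi$ implies that the sequence ends with $P_i$, so $i\in\Pole$.
\end{proof}

\subsection{Realizing a write-once table}
Fix a simple type $\sigma$. A table is a function $h$ from addresses to cells of type $\tau=\sigma\times(\sigma\to\Nat\to\Nat)$. The first component of a cell is its content. The second is a write operation, which takes a datum $k$ and the rest $r$ of the computation. Writing to a full cell just continues with $r$. Writing to an empty cell discards $r$ and restarts the computation with the cell filled:
\begin{gather*}
\begin{aligned}
\prog{read}&=\lambda h\,y.\,\prog{p}_1\,(h\,y)&\qquad
\prog{full}&=\lambda k.\,\pair{k}{\lambda k'\,r.\,r}\\
\prog{write}&=\lambda h\,y.\,\prog{p}_2\,(h\,y)&
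\prog{empty}&=\lambda c.\,\pair{\prog{can}_\sigma}{\lambda k\,r.\,c\,(\prog{full}\,k)}
\end{aligned}\\
\prog{choose}=\lambda b.\,\prog{bbc}\,\prog{empty}\,b\,\{\}\;:\;((\Lam\to\tau)\to\Nat)\to\Nat
\end{gather*}
\begin{defi}
Let $W=(W_y)_{y\in\Addr}$ be a family of subsets of $\sem{\sigma}$. An element $h\in\sem{\Lam\to\tau}$ is a \emph{$W$-table} if for all $y\in\Addr$, $k\in W_y$ and $r\in\mathbb{N}_\bot$:
\begin{equation}
\label{Table}
(\prog{read}\,h\,y\in W_y\Rightarrow r\in\Pole)\quad\Longrightarrow\quad\prog{write}\,h\,y\,k\,r\in\Pole
\end{equation}
\end{defi}
Thus, after writing an element of $W_y$ at $y$, a computation may assume that the cell $y$ holds some element of $W_y$.

\begin{lem}
\label{Choice}
If $b\in\sem{(\Lam\to\tau)\to\Nat}$ satisfies $b\,h\in\Pole$ for every $W$-table $h$, then $\prog{choose}\,b\in\Pole$.
\end{lem}
\begin{proof}
For a partial function $p$ from $\Addr$ to $\sem{\sigma}$, let $\hat p\in\sem{\tau^\dagger}$ be the strict function that sends an address $y$ to $\pair{0}{\prog{full}\,p(y)}$ if $y\in\dom(p)$ and to $\pair{1}{\prog{can}_\tau}$ otherwise. Put $F(p)=\prog{bbc}\,\prog{empty}\,b\,\hat p$, so that $\prog{choose}\,b=F(\emptyset)$. By~\eqref{BBCrule} we have $F(p)=b\,h_p$, where for $y\in\Addr$:
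\[
h_p\,y=\begin{cases}\pair{p(y)}{\lambda k\,r.\,r}&\text{if }y\in\dom(p)\\\pair{\prog{can}_\sigma}{\lambda k\,r.\,F(p[y\mapsto k])}&\text{otherwise}\end{cases}
\]
Call $p$ \emph{bad} if $p(y)\in W_y$ for all $y\in\dom(p)$ and $F(p)\notin\Pole$. Order the bad functions by inclusion. By Zorn's lemma, the two facts below imply that there are none, and in particular that $F(\emptyset)\in\Pole$.
\begin{itemize}
\item \emph{The union $p$ of a non-empty chain of bad functions is bad.} Clearly $p(y)\in W_y$ on $\dom(p)$. Suppose that $F(p)\in\Pole$, so that $F(p)\neq\bot$. For finite $D\subseteq\Addr$, let $\hat p_D$ agree with $\hat p$ on $D$ and be $\bot$ elsewhere. These functions form a directed set with supremum $\hat p$, so by continuity $\prog{bbc}\,\prog{empty}\,b\,\hat p_D=F(p)$ for some $D$. Some member $q$ of the chain is defined on the finite set $D\cap\dom(p)$. Since $q\subseteq p$, the function $\hat q$ agrees with $\hat p$ on $D$. Hence $\hat q\geq\hat p_D$ and $F(q)=F(p)\in\Pole$, although $q$ is bad.
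\item \emph{No bad function is maximal.} Suppose that $p$ is a maximal one. We check~\eqref{Table} for $h_p$. If $y\in\dom(p)$, then $\prog{read}\,h_p\,y=p(y)\in W_y$ and $\prog{write}\,h_p\,y\,k\,r=r$, so~\eqref{Table} holds. If $y\notin\dom(p)$ and $k\in W_y$, then $p[y\mapsto k]$ is not bad, so $\prog{write}\,h_p\,y\,k\,r=F(p[y\mapsto k])\in\Pole$. Thus $h_p$ is a $W$-table and $F(p)=b\,h_p\in\Pole$, although $p$ is bad.\qedhere
\end{itemize}
\end{proof}

\subsection{Realizing type instantiation}
Fix a type variable $X$ and a type $U$, and use tables with $\sigma=U^-$. The program
\[
\prog{addr}=\lambda d\,i.\,\prog{app}\,(\prog{var}\,d)\,(\prog{var}\,i)
\]
sends distinct pairs of numbers to distinct addresses. For each type $S$ we define two coercions $\prog{up}_S:S^+\to(S\{U/X\})^+$ and $\prog{down}_S:(S\{U/X\})^+\to S^+$, in which the table $h$ is a free variable:
\begin{align*}
\prog{up}_X\,f&=\lambda k\,d\,i.\,\prog{write}\,h\,(\prog{addr}\,d\,i)\,k\,\bigl(f\,(\prog{addr}\,d\,i)\,d\,i\bigr)\\
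\prog{down}_X\,f&=\lambda y.\,f\,(\prog{read}\,h\,y)\\
\prog{up}_{S_1\to S_2}\,f&=\prog{pop}\,\bigl(\lambda a.\,\prog{up}_{S_2}\,(\prog{push}\,f\,(\prog{down}_{S_1}\,a))\bigr)\\
\prog{down}_{S_1\to S_2}\,f&=\prog{pop}\,\bigl(\lambda a.\,\prog{down}_{S_2}\,(\prog{push}\,f\,(\prog{up}_{S_1}\,a))\bigr)
\end{align*}
At a type variable other than $X$, both coercions are the identity. At $\forall Y\,S$, with $Y$ renamed so that $Y\neq X$ and $Y\notin\FV(U)$, they are those of $S$. Instantiation obtains a table and applies the coercion:
\[
\prog{inst}_{T,X,U}=\lambda f\,k\,d\,i.\,\prog{choose}\,(\lambda h.\,\prog{up}_T\,f\,k\,d\,i)
\]
\begin{lem}
\label{Inst}
If $(f,M)\in\tv{\forall X\,T}_\rho$, then $(\prog{inst}_{T,X,U}\,f,M)\in\tv{T\{U/X\}}_\rho$.
\end{lem}
\begin{proof}
If $P_i$ has the form $N\,\pi$ with $\ell(\pi)=d$, then $\pi$ is determined by $d$ and $i$, so we can put:
\[
W_{\prog{addr}\,d\,i}=\{k\mid(k,\pi)\in\fv{U}_\rho\}
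\]
At all other addresses we put $W_y=\emptyset$. Let $h$ be a $W$-table, and define:
\[
K=\{(y,\pi)\in\sem{\Lam}\times\Pi\mid(\prog{read}\,h\,y,\pi)\in\fv{U}_\rho\}
\]
We claim that for every type $S$ and every valuation $\rho'$ that agrees with $\rho$ on $\FV(U)$:
\begin{align*}
(g,N)\in\tv{S}_{\rho'[X\mapsto K]}&\;\Longrightarrow\;(\prog{up}_S\,g,N)\in\tv{S\{U/X\}}_{\rho'}\\
(g,N)\in\tv{S\{U/X\}}_{\rho'}&\;\Longrightarrow\;(\prog{down}_S\,g,N)\in\tv{S}_{\rho'[X\mapsto K]}
\end{align*}
The two implications are proved together by induction on $S$.
\begin{itemize}
\item $S=X$. Here $\fv{S}_{\rho'[X\mapsto K]}=K$ and $\fv{S\{U/X\}}_{\rho'}=\fv{U}_\rho$. The second implication is immediate from the definition of $K$. For the first, let $(k,\pi)\in\fv{U}_\rho$ and $P_i=N\,\pi$. Put $d=\ell(\pi)$ and $y=\prog{addr}\,d\,i$, so that $k\in W_y$. If $\prog{read}\,h\,y\in W_y$, then $(y,\pi)\in K$, and the hypothesis on $g$ gives $g\,y\,d\,i\in\Pole$. Therefore~\eqref{Table} yields:
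\[
\prog{up}_X\,g\,k\,d\,i=\prog{write}\,h\,y\,k\,(g\,y\,d\,i)\in\Pole
\]
\item $S$ is another variable. Both sides are the same set.
\item $S=S_1\to S_2$. For the first implication, let $(a,N')\in\tv{S_1\{U/X\}}_{\rho'}$. The induction hypothesis for $\prog{down}_{S_1}$ and lemma~\ref{Basic}(1) give:
\[
(\prog{push}\,g\,(\prog{down}_{S_1}\,a),N\,N')\in\tv{S_2}_{\rho'[X\mapsto K]}
\]
We conclude by the induction hypothesis for $\prog{up}_{S_2}$ and lemma~\ref{Basic}(2). The second implication is symmetric.
\item $S=\forall Y\,S_1$. By~\eqref{Forall}, it suffices to apply the induction hypothesis to each valuation $\rho'[Y\mapsto L]$. These agree with $\rho$ on $\FV(U)$ because $Y\notin\FV(U)$.
\end{itemize}
By~\eqref{Forall} we have $(f,M)\in\tv{T}_{\rho[X\mapsto K]}$, so the claim gives $(\prog{up}_T\,f,M)\in\tv{T\{U/X\}}_\rho$. This holds for every $W$-table $h$. Hence, given $(k,\pi)\in\fv{T\{U/X\}}_\rho$ and $P_i=M\,\pi$, the function $\lambda h.\,\prog{up}_T\,f\,k\,\ell(\pi)\,i$ satisfies the hypothesis of lemma~\ref{Choice}. We obtain $\prog{inst}_{T,X,U}\,f\,k\,\ell(\pi)\,i\in\Pole$.
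\end{proof}

\subsection{Realizing typing derivations}
A derivation $\delta$ of $x_1:T_1,\ldots,x_m:T_m\vdash M:T$ is translated into a program $\delta^+:T^+$ with free variables among $x_1:T_1^+,\ldots,x_m:T_m^+$. The definition is by cases on the last rule, whose premises have derivations $\delta_1$ and $\delta_2$:
\[
\begin{array}{l@{\qquad}l}
\text{variable }x&\delta^+=x\\
\text{abstraction over }x&\delta^+=\prog{pop}\,(\lambda x.\,\prog{tick}\,\delta_1^+)\\
\text{application}&\delta^+=\prog{push}\,\delta_1^+\,\delta_2^+\\
\text{generalization}&\delta^+=\delta_1^+\\
\text{instantiation of }\forall X\,S\text{ with }U&\delta^+=\prog{inst}_{S,X,U}\,\delta_1^+
\end{array}
\]
The translation is compositional: each rule is replaced by a fixed program context that depends only on the types in that rule.

\begin{lem}
\label{Sound}
If $\delta$ is as above and $(a_j,N_j)\in\tv{T_j}_\rho$ for $1\leq j\leq m$, then:
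\[
\bigl(\delta^+\{\vec a/\vec x\},M\{\vec N/\vec x\}\bigr)\in\tv{T}_\rho
\]
\end{lem}
\begin{proof}
By induction on $\delta$, for all $\rho$, $\vec a$ and $\vec N$. The case of a variable is an assumption. Application is lemma~\ref{Basic}(1) and instantiation is lemma~\ref{Inst}. For a generalization over $X$, the assumptions remain true under each $\rho[X\mapsto K]$, since $X$ is free in no $T_j$, and we use~\eqref{Forall}. For an abstraction $\lambda x.M_1:U_1\to U_2$, let $(a,N)\in\tv{U_1}_\rho$. We have:
\[
(\lambda x.M_1)\{\vec N/\vec x\}\,N\succ M_1\{\vec N/\vec x,N/x\}
\]
The induction hypothesis and lemma~\ref{Basic}(3) therefore give:
\[
\bigl(\prog{tick}\,\delta_1^+\{\vec a/\vec x,a/x\},\,(\lambda x.M_1)\{\vec N/\vec x\}\,N\bigr)\in\tv{U_2}_\rho
\]
and lemma~\ref{Basic}(2) concludes.
\end{proof}

To run $\delta^+$ we need an initial stack, which we fill with copies of a variable. Its length $d_T$ and its representation $\prog{init}_T:T^-$ are:
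\begin{align*}
d_X&=0&d_{T\to U}&=d_U+1&d_{\forall X\,T}&=d_T\\
\prog{init}_X&=\prog{can}_\Lam&\prog{init}_{T\to U}&=\pair{\prog{stop}}{\prog{init}_U}&\prog{init}_{\forall X\,T}&=\prog{init}_T
\end{align*}
For a derivation $\delta$ of $\Gamma\vdash M:T$, we replace each variable of $\Gamma$ with $\prog{stop}$ and define the closed program:
\[
\prog{norm}_\delta=\delta^+\{\prog{stop}/\vec x\}\;\prog{init}_T\;(\prog{s}^{d_T}\prog{z})\;\prog{z}
\]
\begin{thm}
\label{Main}
For every derivation $\delta$ of $\Gamma\vdash M:T$ in system F, the program $\prog{norm}_\delta$ reduces in system $\LTbbc$ to a numeral $\prog{s}^n\prog{z}$, and $M$ reaches a weak head normal form in at most $n$ steps. More precisely, $n$ is the exact number of weak head reduction steps of $M$ applied to $d_T$ copies of a variable.
\end{thm}
\begin{proof}
Fix a variable $x$, and for each type $S$ let $\pi_S$ be the stack of $d_S$ copies of $x$. Choose $P_0=M\,\pi_T$, and let $\rho$ map every type variable to the whole of $\sem{\Lam}\times\Pi$. Then $(\prog{init}_S,\pi_S)\in\fv{S}_\rho$ for all $S$, by induction. This is trivial for a type variable, follows from lemma~\ref{Basic}(4) for an arrow, and follows from $\rho[X\mapsto\rho(X)]=\rho$ for a quantifier.

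By lemmas~\ref{Basic}(4) and~\ref{Sound} we have $(\delta^+\{\prog{stop}/\vec x\},M)\in\tv{T}_\rho$. Applying the definition of $\tv{T}_\rho$ to $(\prog{init}_T,\pi_T)$ and $i=0$ gives $\sem{\prog{norm}_\delta}\in\Pole$. So $\Pole$ is not empty: the sequence ends with some $P_n$, and $\sem{\prog{norm}_\delta}=n$. Proposition~\ref{Adequacy} gives $\prog{norm}_\delta\leadsto^*\prog{s}^n\prog{z}$. Finally, each step from $M$ induces a step from $M\,\pi_T$, so $M$ performs at most $n$ steps.
\end{proof}

The theorem of~\cite{Blot} is the case where $M$ and $T$ are closed. The program there has type $(\Nat\to\Nat)\to\Nat$ and is applied to the identity, and $\lambda f.\,f\,\prog{norm}_\delta$ has that form. The normal form is recovered in the same way as there. One step of weak head reduction, extended by the identity on normal forms, is a primitive recursive function on de Bruijn terms, so it is computed by a program $\prog{red}:\Lam\to\Lam$. If $\ulcorner M\urcorner$ is the value representing $M$, then by theorem~\ref{Main} the program
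\[
\prog{it}_\Nat\;\ulcorner M\urcorner\;\prog{red}\;\prog{norm}_\delta
\]
denotes the value representing the weak head normal form of $M$. By proposition~\ref{Adequacy} it reduces to that value.

\end{document}
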